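\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{parskip}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage[breaklinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\eps}{\epsilon}
\newcommand{\vmax}{v_{\max}}

\title{Short proofs of the optimal bounds for patrolling fences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How long can a fence be if $k$ agents with maximum speeds $v_1,\dots,v_k$ have to visit each of its points in every time interval of length one? Call $L/\sum_i v_i$ the efficiency of a schedule for a fence of length $L$. Haeupler, Kuhn, Martinsson, Petrova and Pfister showed that the best efficiency on a line segment is $1-\Theta(1/\sqrt k)$. They proved the bound $L\le\sum_i v_i/(1+v_i/\vmax)$ and constructed schedules of efficiency $1-3.5/\sqrt k$ for large $k$.

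We give short proofs of both halves of this result. The upper bound follows by moving a time window to a weighted average of two times, with no case analysis. For the construction we give every point of the fence its own clock, after which the whole verification is the remark that a closed interval of length one contains an integer. This gives efficiency $1-\sqrt{12/k}$ for every $k\ge2$. It also shows that the supremum of the efficiencies at speed ratio $s$ is exactly $s/(s+1)$.

Finally, we shorten the proof of their theorem for the unidirectional circle and improve its constant from $33$ to $8+o(1)$.
\end{abstract}

\section{Introduction}

In a patrolling problem, a team of mobile agents moves through some terrain forever and tries to leave no point unattended for long. When the agents have different speeds, the natural strategies fail to be optimal even on a segment or a circle. Haeupler, Kuhn, Martinsson, Petrova and Pfister~\cite{HKMPP} showed how far from optimal they can be. The purpose of this paper is to prove their results more simply.

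\subsection{Fence Patrolling}

The problem is due to Czyzowicz, G\k{a}sieniec, Kosowski and Kranakis~\cite{CGKK}. Agents with maximum speeds $v_1,\dots,v_k$ move on a \emph{fence} of length $L$, which is a segment or a circle. Every point must be visited in every time interval of length one. The \emph{efficiency} of a schedule that achieves this is $L/\sum_i v_i$.

Since agent $i$ sees a stretch of length at most $v_i$ per unit of time, the efficiency never exceeds $1$. On a segment, the \emph{partition-based strategy} attains $1/2$ by letting agent $i$ shuttle on a private piece of length $v_i/2$. On a circle where all motion must be clockwise, the \emph{runners strategy} spaces the $r$ fastest agents evenly and moves them at a common speed. For $v_1\ge\dots\ge v_k$ it attains $L=\max_r rv_r$.

\subsection{Prior Work on Fence Patrolling}

\subsubsection{Prior Work on the Line Segment}

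The conjecture of~\cite{CGKK} that $1/2$ cannot be beaten was refuted by Kawamura and Kobayashi~\cite{KK}, who reached $21/41$. Efficiencies approaching $25/48$ followed in the work of Dumitrescu, Ghosh and T\'oth~\cite{DGT}. Kawamura and Soejima~\cite{KS} approached $2/3$ and conjectured that this is the limit. Their schedule has a row of oscillating unit-speed agents, and many slower agents that repair the gaps arising where the row turns around.

Haeupler et al.~\cite{HKMPP} disproved this conjecture and showed that the optimum for $k$ agents is $1-\Theta(1/\sqrt k)$. For the upper bound they add the agents one at a time and follow the leftmost point of the right border of the region covered in spacetime. Each step is bounded by intersecting rays in three geometric configurations. For the lower bound they stagger the turns of the row so that one fast agent can repair all the gaps. They check this by listing the visiting times of each point and estimating the gaps between them. We know of no other proof of either bound.

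\subsubsection{Prior Work on the Circle}

The runners strategy was also conjectured in~\cite{CGKK} to be optimal, and it was beaten by small margins in~\cite{DGT,KS}. Haeupler et al.\ showed that any $k$ agents, for $k$ large, can achieve efficiency $1/(33\ln\log_2k)$. Applied to the speeds $1,1/2,\dots,1/k$, this confirms the conjecture of~\cite{KS} that the runners strategy can be off by an unbounded factor. The proof passes through four stages of rounding and discarding, rotates groups of runners at random, and cuts the badly served points out of the circle.

\section{Our Results}

We reprove all the results of~\cite{HKMPP} from first principles. The main simplifications concern the two bounds for the segment.

\subsection{Results for the Line Segment}

Write $\vmax=\max_i v_i$. The first two statements are the upper bounds of~\cite{HKMPP}.

\begin{theorem}\label{thm:upper}
If agents with maximum speeds $v_1,\dots,v_k$ patrol a segment of length $L$, then
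\[
L\le\sum_{i=1}^k\frac{v_i}{1+v_i/\vmax}.
\]
\end{theorem}

\begin{lemma}\label{lem:number}
On a segment, $k$ agents have efficiency at most $1-\frac1{\sqrt k+1}$.
\end{lemma}

From~\cite{HKMPP} we keep the plan of adding agents one at a time while letting the time of inspection drift. We replace the borders, the rays and the three configurations by one invariant and one formula for the next time to inspect.

Our construction has three free parameters.

\begin{theorem}\label{thm:schedule}
Let $n,f\ge1$ be integers and let $s\ge1$ be real. Then $n$ agents of maximum speed $1$ and $f$ agents of maximum speed $s$ can patrol a segment of length
\[
L=\frac{n+1}{1+\frac1s+\frac2{fs}}.
\]
\end{theorem}

\begin{corollary}\label{cor:main}
The following hold on a segment.
\begin{enumerate}
\item[(a)] For every $k\ge2$, a team of $k-1$ agents of maximum speed $1$ and one agent of maximum speed $\sqrt{3k}$ achieves efficiency greater than $1-\sqrt{12/k}>1-3.5/\sqrt k$.
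\item[(b)] For every $s\ge1$, the supremum of the efficiencies of teams with $\vmax/\min_i v_i\le s$ is $s/(s+1)$.
\end{enumerate}
\end{corollary}

Part~(a) contains the lower bound of~\cite{HKMPP}. Part~(b) sharpens their estimate $1-\Theta(1/s)$ to an exact value.

The design of the schedule is inherited. The oscillating row comes from~\cite{KS}, and the fast agent that runs through its turning points comes from~\cite{HKMPP}. Our contribution is to build the schedule in a sheared time coordinate, in which the row moves as a rigid body and the fast agent crosses the fence in an instant. No visiting times of the row then need to be computed. Shifting clocks from place to place is a familiar device elsewhere, for example in the retiming of circuits~\cite{LS}. The imaginary particle used in~\cite{KS} for the circle is in a similar spirit.

\subsection{Results for the Circle}

\begin{theorem}\label{thm:circle}
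Let $m=\lfloor\log_2k\rfloor+1$. Any $k$ agents can patrol a unidirectional circle of length
\[
L=\frac1{8\ln(8m)}\sum_{i=1}^kv_i.
\]
\end{theorem}

For $k\ge8$ we have $8m\le8(\log_2k+1)\le(\log_2k)^4$, so this efficiency is at least $1/(32\ln\log_2k)$. Hence the theorem contains the circle result of~\cite{HKMPP}. Here our gain is more modest. The random rotations, the time slots and the final cutting are theirs. We replace the four preparatory stages by Cauchy's condensation argument and a single rounding.

\subsection{Organization}

Section~\ref{sec:model} fixes the model. Section~\ref{sec:upper} contains the upper bounds, Section~\ref{sec:schedule} the schedule for the segment, and Section~\ref{sec:circle} the schedule for the circle. The three proof sections can be read in any order.

\section{The Fence Patrolling Model}\label{sec:model}

We use the model of~\cite{CGKK,HKMPP} and write $[k]=\{1,\dots,k\}$.
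\begin{itemize}
\item The \emph{fence} is the segment $[0,L]$ or a circle of length $L$.
\item A \emph{schedule} assigns to each agent $i\in[k]$ a $v_i$-Lipschitz map $a_i$ from $[0,\infty)$ to the fence, where $v_i>0$. On a \emph{unidirectional} circle the agents may move clockwise or stand still.
\item Agent $i$ \emph{visits} $x$ at time $t$ if $a_i(t)=x$. The schedule \emph{patrols} the fence if every point is visited during every interval $[t,t+1]$ with $t\ge0$.
\end{itemize}
Multiplying all lengths by a constant multiplies all speeds by that constant. In particular, agents that can patrol a fence can patrol every shorter one. As in~\cite{KS,HKMPP}, we may also let agents leave the segment when describing a schedule. Replacing each position by the nearest point of $[0,L]$ increases no speed and destroys no visit to the fence.

\section{Upper Bounds for the Line Segment: Proof of Theorem~\ref{thm:upper} and Lemma~\ref{lem:number}}\label{sec:upper}

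We look for a unit window of time in which many agents stay close to the left end. To catch one more agent, we slide the window towards a moment at which that agent is nearby.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Put $w_i=v_i/(1+v_i/\vmax)$ and $W(c)=[c-\frac12,c+\frac12]$. Call a set $S\subseteq[k]$ \emph{pinned} if there is a time $c\ge(k+1-|S|)/2$ such that, throughout $W(c)$, all agents of $S$ are at positions at most $\sum_{i\in S}w_i$. The condition on $c$ serves only to keep $W(c)$ inside $[0,\infty)$.

The empty set is pinned. Let $S$ be a maximal pinned set, with time $c$, and let $x=\sum_{i\in S}w_i$. It suffices to prove $L\le x$, so suppose that $x<L$.

The points visited during $W(c)$ by agents outside $S$ form a compact set. This set contains $(x,L]$, and therefore contains $x$. So $a_j(\sigma)=x$ for some $j\notin S$ and $\sigma\in W(c)$. Let $\delta=v_j/(v_j+\vmax)$, so that
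\[
\delta\le\tfrac12\qquad\text{and}\qquad \delta\,\vmax=(1-\delta)\,v_j=w_j,
\]
and move the centre of the window to
\[
c'=(1-2\delta)\,c+2\delta\,\sigma .
\]
Since $|\sigma-c|\le\frac12$, we have $|c'-c|\le\delta$ and $|c'-\sigma|\le\frac12-\delta$. Thus every time in $W(c')$ is within $\delta$ of a time in $W(c)$, and within $1-\delta$ of $\sigma$. Throughout $W(c')$, then, the agents of $S$ are at positions at most $x+\delta\vmax$, and agent $j$ is at a position at most $x+(1-\delta)v_j$. Both bounds equal $x+w_j$. As $c'\ge c-\frac12$, the set $S\cup\{j\}$ is pinned, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:number}]
Rescale so that $\vmax=1$, and let $\eps=1/(\sqrt k+1)$. The term of the fastest agent alone shows that $\sum_i(v_i-\eps)^2\ge(1-\eps)^2=k\eps^2$. Expanding the squares gives $\sum_iv_i^2\ge2\eps\sum_iv_i$. By Theorem~\ref{thm:upper},
\[
L\le\sum_i\Bigl(v_i-\frac{v_i^2}{1+v_i}\Bigr)\le\sum_iv_i-\frac12\sum_iv_i^2\le(1-\eps)\sum_iv_i.\qedhere
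\]
\end{proof}

\section{A Schedule for the Line Segment: Proof of Theorem~\ref{thm:schedule} and Corollary~\ref{cor:main}}\label{sec:schedule}

The patrolling condition concerns one point at a time, so it is unaffected if different points use clocks with different offsets. We define the \emph{local time} at position $x$ and true time $t$ to be
\[
\tau=t-x/s .
\]
An agent running to the right at speed $s$ then visits all points at the same local time. Figure~\ref{fig:schedule} shows our schedule in both coordinates.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.65]
\foreach \sh/\sl/\lab in {0/0/{local time}, 9/-0.2/{true time}}{
  \begin{scope}[shift={(\sh,0)}]
    \node at (2.5,0.8) {\lab};
    \begin{scope}[yslant=\sl]
      \fill[black!10] (0,0) -- (5,0) -- (5,-6) -- (0,-6) -- cycle;
      \foreach \i in {1,...,7}{
        \draw ({5*\i/6},0) -- ({5*(\i-2)/6},-2) -- ({5*\i/6},-4) -- ({5*(\i-2)/6},-6);
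      }
      \foreach \y in {0,-2,-4,-6}{\draw[ultra thick] (0,\y) -- (5,\y);}
      \foreach \y in {0,-2,-4}{\draw[dashed] (5,\y) -- (0,{\y-2});}
    \end{scope}
  \end{scope}
}
\end{tikzpicture}
\caption{The schedule for $n=7$, $f=1$, $s=5$, where $L=5$. Time runs downwards and the fence is shaded. Thin lines are slow agents. Thick and dashed lines are the rightward and leftward runs of the fast agent.}
\label{fig:schedule}
\end{figure}

\begin{proof}[Proof of Theorem~\ref{thm:schedule}]
Let $d=s/(s+1)$ and $P=2L/(fs)$. The value of $L$ is chosen so that
\begin{equation}\label{eq:fit}
L/d+P=n+1.
\end{equation}
We describe the motion for all real times and then keep the part with $t\ge0$.

\textsc{Fast agents.} These shuttle between $0$ and $L$ at speed $s$. A round trip takes time $fP$, so we can stagger them to make one of them leave $0$ at every integer multiple of $P$. Every point of the fence is then visited at every local time in $P\mathbb Z$.

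\textsc{Slow agents.} Let $z(\tau)$ be the distance from $\tau$ to $2P\mathbb Z$. This function zigzags between $0$ and $P$ with slopes $\pm1$, turning at the multiples of $P$. At local time $\tau$, slow agent $i\in[n]$ is at position
\[
x_i(\tau)=d\,\bigl(i-z(\tau)\bigr).
\]
This is a legal motion. Indeed, the position changes with $\tau$ at rate $\pm d$, while the true time $\tau+x_i(\tau)/s$ increases at rate at least $1-d/s=d$. So the true speed is at most $1$.

Now fix $x\in[0,L]$ and a closed unit interval $I$ of local times at $x$. If $I$ contains a multiple of $P$, a fast agent visits $x$ during $I$. Otherwise, as $\tau$ runs through $I$, the number $x/d+z(\tau)$ runs through a closed interval of length one, so it takes an integer value $i$. Since $0<z<P$ on $I$, equation~\eqref{eq:fit} gives $0<i<n+1$. At that moment $x_i(\tau)=x$, so slow agent $i$ visits $x$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
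For (a), take $n=k-1$, $f=1$ and $s=\sqrt{3k}$. Then $L=k/(1+3/s)$ and the sum of the speeds is less than $k(1+s/k)$. So the efficiency exceeds
\[
\frac1{(1+3/s)(1+s/k)}=\bigl(1+\sqrt{3/k}\bigr)^{-2}\ge1-2\sqrt{3/k}.
\]
For (b), take $n=f^2$ and let $f\to\infty$ with $s$ fixed. The efficiency $L/(n+fs)$ tends to $1/(1+1/s)$. It cannot be larger than this for any team of speed ratio at most $s$, by Theorem~\ref{thm:upper} and the inequality $v_i/\vmax\ge1/s$.
\end{proof}

\section{A Schedule for the Unidirectional Circle: Proof of Theorem~\ref{thm:circle}}\label{sec:circle}

We form $m$ groups of runners on a circle twice as long as required and give them a common period. After random rotations they patrol half of this circle, and we remove the rest.

\begin{proof}[Proof of Theorem~\ref{thm:circle}]
Assume $v_1\ge\dots\ge v_k$, and let $V=\sum_iv_i$ and $C=2L=V/(4\ln(8m))$. We start on a circle of length $C$.

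\textsc{Groups.} For $0\le j<m$, group $j$ consists of the agents $i$ with $2^{j-1}<i\le2^j$. Any remaining agents stand still. Group $j$ has at least $2^{j-1}$ members, all of maximum speed at least $v_{2^j}$. Put $\mu_j=2^{j-1}v_{2^j}$. The agents with $2^j\le i<2^{j+1}$ have total speed at most $2\mu_j$, and $k<2^m$. Hence $\sum_j\mu_j\ge V/2$.

If we space group $j$ evenly and move it at a common constant speed, we can make it pass every point at any rate from $0$ to $\mu_j/C$ visits per unit of time. We choose the rate $r_j=\lfloor m\mu_j/C\rfloor/m$. As $mr_j$ is an integer, the visits to each point repeat with period $m$. Moreover,
\[
\sum_jr_j\ge\frac V{2C}-1=2\ln(8m)-1.
\]

\textsc{Random rotations.} Rotate the groups by independent, uniformly random angles. Call the intervals $[h/2,(h+1)/2]$, for integers $h\ge0$, \emph{slots}. Let $G$ be the set of points visited in each of the first $2m$ slots, and hence in every slot. Every unit interval of time contains a slot, so the points of $G$ are patrolled.

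If $r_j>0$, the visits of group $j$ to a given point $x$ are $1/r_j$ apart and have a uniformly random phase. The group therefore misses $x$ during a given slot with probability $\max(0,1-r_j/2)\le e^{-r_j/2}$. This bound is trivially true if $r_j=0$. By independence and a union bound over the $2m$ slots,
\[
\Pr[x\notin G]\le2m\exp\Bigl(-\frac12\sum_jr_j\Bigr)\le\frac{\sqrt e}4<\frac12 .
\]
So the expected length of $G$ is at least $C/2=L$. Fix rotations for which $G$ has length at least $L$.

\textsc{Cutting.} In each slot, each agent visits a closed arc. Thus $G$ is a finite union of closed arcs, some of which may be points. Contract each arc of its complement to a point. This maps our circle onto a circle of length at least $L$, increasing no speed and reversing no motion. Every point of the new circle is the image of a point of $G$, because the contracted arcs have their endpoints in $G$. Hence the images of the trajectories patrol the new circle.
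\end{proof}

\begin{thebibliography}{9}

\bibitem{CGKK}
J.~Czyzowicz, L.~G\k{a}sieniec, A.~Kosowski and E.~Kranakis,
Boundary patrolling by mobile agents with distinct maximal speeds,
\emph{Proc.\ ESA 2011}, LNCS 6942, 701--712.

\bibitem{DGT}
A.~Dumitrescu, A.~Ghosh and C.~D.~T\'oth,
On fence patrolling by mobile agents,
\emph{Electron.\ J.\ Combin.} 21(3) (2014), P3.4.

\bibitem{HKMPP}
B.~Haeupler, F.~Kuhn, A.~Martinsson, K.~Petrova and P.~Pfister,
Optimal strategies for patrolling fences,
\emph{Proc.\ ICALP 2019}, LIPIcs 132, 144:1--144:13.
Our descriptions of the proofs refer to arXiv:1809.06727.

\bibitem{KK}
A.~Kawamura and Y.~Kobayashi,
Fence patrolling by mobile agents with distinct speeds,
\emph{Distrib.\ Comput.} 28 (2015), 147--154.

\bibitem{KS}
A.~Kawamura and M.~Soejima,
Simple strategies versus optimal schedules in multi-agent patrolling,
\emph{Theoret.\ Comput.\ Sci.} 839 (2020), 195--206.
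Preliminary version in \emph{Proc.\ CIAC 2015}.

\bibitem{LS}
C.~E.~Leiserson and J.~B.~Saxe,
Retiming synchronous circuitry,
\emph{Algorithmica} 6 (1991), 5--35.

\end{thebibliography}

\end{document}
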